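\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mubar}{\bar{\mu}_{\min}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[An elementary proof of the slope bound]
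{An elementary proof of the slope bound for Frobenius powers and for tight closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a homogeneous $R_+$-primary ideal in a normal
standard-graded Cohen--Macaulay domain $R$ of positive characteristic.
A theorem of Brenner bounds the top degree of $R/I^{[q]}$ linearly in
$q$, in terms of the minimal slope of the top-dimensional syzygy
bundle, and so gives an inclusion bound for tight closure. We prove
this theorem without computing any sheaf cohomology or local
cohomology. Instead we reduce a free complex modulo high powers of the
variables of a Noether normalization and transpose one matrix.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fom$ be a maximal ideal in a noetherian domain $R$ of
characteristic $p>0$ and let $I$ be an $\fom$-primary ideal. For
$q=p^e$ the Frobenius power $I^{[q]}$, which is generated by the $q$-th
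powers of the elements of $I$, contains a power of $\fom$. The
pigeonhole principle gives an exponent that is linear in $q$, but
usually with a poor leading coefficient.

This coefficient is of interest because of the tight closure $I^*$. It
consists of those $f\in R$ for which some $c\neq 0$ satisfies
$cf^q\in I^{[q]}$ for all $q$. A fixed factor $c$ absorbs the constant
term of a linear bound, and the leading coefficient then gives an
inclusion bound for $I^*$.

Suppose now that $R$ is a standard-graded normal Cohen--Macaulay domain
of dimension $t+1\geq 2$ and that $I$ is homogeneous and $R_+$-primary.
A graded free resolution of $I$, which need only be exact away from
$R_+$, defines syzygy bundles $\Syz_j$ on $Y=\Proj R$. Let $\Syz_t^q$
be the $e$-th Frobenius pull-back of the top-dimensional one, and put
\[
\nu=-\frac{\mubar(\Syz_t)}{\deg(Y)},\qquad\text{where}\quad
\mubar(\Syz_t)=\liminf_{q=p^e}\frac{\mu_{\min}(\Syz_t^q)}{q}.
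\]
If $I^{[q]}$ misses a form of degree $m$, we construct by linear
algebra a non-zero map from $\Syz_t^q$ to a twist $\omega_Y(-n)$ of the
dualizing sheaf, with $n\geq m$. Comparing slopes then gives the two
main results of Brenner's paper \cite{brenner} (Theorems
\ref{inclusion} and \ref{tight} below).

\begin{theoremintro}[Brenner]
\label{introone}
Let $R$ be a standard-graded normal Cohen--Macaulay domain of dimension
at least two over an algebraically closed field of characteristic
$p>0$, and let $I$ be a homogeneous $R_+$-primary ideal. Then
$R_{>q\nu+\frac{\deg(\omega_Y)}{\deg(Y)}}\subseteq I^{[q]}$ for every
$q=p^e$.
\end{theoremintro}

\begin{theoremintro}[Brenner]
\label{introtwo}
With the same hypotheses, $R_{\geq\nu}\subseteq I^*$.
\end{theoremintro}

In \cite{brenner} the sheaf $\omega_Y$ is assumed to be invertible. As
indicated in \cite[Remark 1.2]{brenner}, this can be avoided, and we do
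not assume it. The two-dimensional case of Theorem \ref{introtwo} goes
back to \cite{slopes}.

Brenner's proof turns ideal membership into the vanishing of a class in
$H^1(Y,\Syz_1^q(m))$. It moves this class to $H^t(Y,\Syz_t^q(m))$ by
means of the vanishing of the intermediate cohomology of the sheaves
$\shO_Y(j)$, and then applies Serre duality. The same shifting of
classes is used by Brenner and Fischbacher-Weitz \cite[Section 1]{bfw}.
Kustin, Polini and Ulrich \cite[Section 3]{kpu} give an algebraic
counterpart based on spectral sequences and local duality, and they
trace the idea to Gruson, Lazarsfeld and Peskine \cite{glp}.

Here all of this is replaced by Proposition \ref{key}, a statement on
matrices of polynomials. Its proof needs only the long exact homology
sequence and the monomial basis of
$K[x_1,\dots,x_d]/(x_1^N,\dots,x_d^N)$. The Cohen--Macaulay property is
used only to make $R$ free over a Noether normalization, and normality
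only to handle degrees of sheaves. The sheaf $\omega_Y$ enters only
through its usual description \eqref{omega}, which may be taken as its
definition.

The two devices in the proof of Proposition \ref{key} are old. Following
a homology class of top degree through a long exact sequence is a
familiar argument on Castelnuovo--Mumford regularity; see
\cite[Section 4]{nguyen} for a version with linear forms. The pairing
of complementary monomials is the one behind Macaulay's inverse
systems. I have not seen them combined to prove Theorem \ref{introone}.
The final comparison of slopes and the passage to Theorem
\ref{introtwo} are as in \cite{brenner}. The regularity bound for
non-primary ideals in \cite[Section 3]{brenner} is not treated here.

\section{Some preliminaries on slopes and on free complexes}

Let $Y$ be a normal projective variety of dimension $t\geq1$ over an
algebraically closed field of characteristic $p>0$, with a very ample
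sheaf $\shO_Y(1)=\shO_Y(H)$, and put $\deg(Y)=H^t$. A torsion-free
coherent sheaf $\shS$ is locally free outside a closed set of
codimension at least two, so its determinant defines a Weil divisor
class $c_1(\shS)$. Its degree is $c_1(\shS).H^{t-1}$, and its slope is
its degree divided by its rank. We write $\mu_{\min}(\shS)$ for the
infimum of the slopes of the non-zero torsion-free quotients of $\shS$.
For $q=p^e$ we write $\shS^q$ for the pull-back under the $e$-th
absolute Frobenius. For locally free $\shS$ we put
$\mubar(\shS)=\liminf_q\mu_{\min}(\shS^q)/q$. We need one standard
consequence of these definitions.

\begin{lemma}
\label{slope}
Let $\shS$ be locally free and let $\shL$ be torsion-free of rank one.
If there is a non-zero map $\shS^q\to\shL$, then
$q\,\mubar(\shS)\leq\deg(\shL)$.
\end{lemma}

\begin{proof}
The image $\shQ$ has rank one, and $\deg(\shQ)\leq\deg(\shL)$ because
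$c_1(\shL)-c_1(\shQ)$ is effective. For a power $q'$ of $p$, the sheaf
$\shQ^{q'}$ modulo torsion is a quotient of $\shS^{qq'}$. It agrees with
$\shQ^{\otimes q'}$ wherever $\shQ$ is invertible, so its degree is
$q'\deg(\shQ)$. Hence $\mu_{\min}(\shS^{qq'})/(qq')\leq\deg(\shL)/q$ for
all $q'$.
\end{proof}

The following proposition is the core of the proof. It holds over any
field $K$. Maps of graded modules are understood to preserve degrees.

\begin{proposition}
\label{key}
Let $A=K[x_1,\dots,x_d]$ be standard-graded and let
\[
\cdots\lra F_2\stackrel{\partial}{\lra}F_1
\stackrel{\partial}{\lra}F_0\lra 0
\]
be a complex of finitely generated graded free $A$-modules whose
homology modules have finite length. Suppose that $H_0(F)_m\neq0$. Then
for some $n\geq m$ there is a non-zero $A$-linear map
$\psi\colon F_d\to A(-n-d)$ that vanishes on $\partial F_{d+1}$.
\end{proposition}

\begin{proof}
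Fix $N\geq1$ so large that the elements of a homogeneous basis of
$F_{d+1}$ have degree $<N+m+d$.

\emph{Step 1: reduction.} Put $F^{(i)}=F/(x_1^N,\dots,x_i^N)F$. For
$i=1,\dots,d$ we have the exact sequence of complexes
\[
0\lra F^{(i-1)}(-N)\stackrel{x_i^N}{\lra}F^{(i-1)}\lra F^{(i)}\lra0 .
\]
Its homology sequence shows inductively that $F^{(i)}$ has homology of
finite length, and it contains the piece
\[
H_i(F^{(i)})\lra H_{i-1}(F^{(i-1)})(-N)
\stackrel{x_i^N}{\lra}H_{i-1}(F^{(i-1)}).
\]
A non-zero element of top degree in $H_{i-1}(F^{(i-1)})$ is killed by
$x_i^N$. It therefore comes from a non-zero element of $H_i(F^{(i)})$
whose degree is larger by $N$. Starting from $H_0(F)_m\neq0$, we find
after $d$ steps that $H_d(F^{(d)})_{n+dN}\neq0$ for some $n\geq m$. In
particular, there is a non-zero $K$-linear form $\lambda$ on
$(F^{(d)}_d)_{n+dN}$ that vanishes on all boundaries.

\emph{Step 2: transposition.} Put $B=A/(x_1^N,\dots,x_d^N)$, so that
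$F^{(d)}=F\otimes_AB$. Let $\tau(b)$ be the coefficient of
$(x_1\cdots x_d)^{N-1}$ in $b\in B$. For every integer $j$ the pairing
\[
B_j\times B_{dN-d-j}\lra K,\qquad(b,b')\longmapsto\tau(bb'),
\]
is perfect, since complementary monomials form dual bases. Let $(e_k)$
be a homogeneous basis of $F_d$. The restriction of $\lambda$ to
$B_{n+dN-\deg e_k}\,e_k$ is then given by
$\lambda(be_k)=\tau(b\psi_k)$ for a form $\psi_k\in A$ of degree
$\deg e_k-n-d$. Define $\psi\colon F_d\to A(-n-d)$ by
$\psi(e_k)=\psi_k$. It is non-zero because $\lambda$ is non-zero.

Let $v$ be one of the basis elements of $F_{d+1}$, and put
$g=\psi(\partial v)$. This is a form of degree $\deg v-n-d<N$. Every
$b\in B$ of the complementary degree $n+dN-\deg v$ satisfies
\[
\tau(bg)=\lambda(\partial(bv))=0 .
\]
Hence $g\in(x_1^N,\dots,x_d^N)$. This ideal contains no non-zero form of
degree $<N$, so $g=0$.
\end{proof}

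\begin{remark}
The statement of Proposition \ref{key} is not new. It also follows from
graded local duality and the comparison of $H^d(\Hom_A(F,A))$ with
$\operatorname{Ext}^d_A(H_0(F),A)$ in \cite[Section 3]{kpu}. The point
of the proof above is that it needs neither of these.
\end{remark}

\section{The inclusion bounds}

We work in the setting of \cite[Situation 2.1]{brenner}, with no
condition on $\omega_Y$.

\begin{situation}
\label{situation}
The field $K$ is algebraically closed of characteristic $p>0$. The ring
$R$ is a standard-graded normal Cohen--Macaulay domain over $K$ of
dimension $d=t+1\geq2$, and $Y=\Proj R$. The ideal $I$ is homogeneous
and $R_+$-primary. We are given a complex
\[
\cdots\lra F_2\lra F_1\lra F_0=R\lra0
\]
of finitely generated graded free $R$-modules that is exact on $D(R_+)$
and maps $F_1$ into $I$. We write $\shG_\bullet$ for the associated
exact complex on $Y$, and we put $\Syz_j=\ker(\shG_j\to\shG_{j-1})$.
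These sheaves are locally free. Finally,
$\nu=-\mubar(\Syz_t)/\deg(Y)$.
\end{situation}

Choose a system of parameters $x_1,\dots,x_d$ of linear forms in $R$ and
put $A=K[x_1,\dots,x_d]$. As $R$ is Cohen--Macaulay, it is a finite
graded free $A$-module. The dualizing sheaf of a finite cover
$\pi\colon Y\to\PP^t$ is the $\shO_Y$-module given by
$\mathcal{H}om(\pi_*\shO_Y,\shO_{\PP^t}(-t-1))$; see
\cite[Exercise III.7.2(a)]{hartshorne} or
\cite[Proposition 5.68]{kollarmori}. For the cover given by
$A\subseteq R$ this says
\begin{equation}
\label{omega}
\omega_Y=\widetilde{W},\qquad W=\Hom_A(R,A(-d)).
\end{equation}
The $R$-module $W$ is torsion-free of rank one. Indeed, it is $A$-free of
the same rank as $R$, and every non-zero element of $R$ divides a
non-zero element of $A$.

\begin{theorem}
\label{inclusion}
In Situation \ref{situation} we have
$R_{>q\nu+\frac{\deg(\omega_Y)}{\deg(Y)}}\subseteq I^{[q]}$ for every
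$q=p^e$.
\end{theorem}

\begin{proof}
Let $F^{[q]}$ be the complex obtained from $F$ by multiplying all twists
by $q$ and raising all matrix entries to the $q$-th power. After
inverting any $x_i$, the complex $F$ is an exact complex of free modules
ending in $0$. It therefore splits, and so it stays exact under base
change by Frobenius. Thus the homology modules of $F^{[q]}$ have finite
length. Moreover, $H_0(F^{[q]})$ maps onto $R/I^{[q]}$.

Suppose that $R_m\not\subseteq I^{[q]}$, and regard $F^{[q]}$ as a
complex of free $A$-modules. Proposition \ref{key} gives an integer
$n\geq m$ and a non-zero $A$-linear map
$\psi\colon F_d^{[q]}\to A(-n-d)$ that vanishes on the image of
$F_{d+1}^{[q]}$. Since this image is an $R$-submodule, the non-zero
$R$-linear map
\[
\Psi\colon F_d^{[q]}\lra W(-n),\qquad\Psi(u)(r)=\psi(ru),
\]
vanishes on it as well. Now $\Syz_t=\coker(\shG_{d+1}\to\shG_d)$, and
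pull-back preserves cokernels. So $\Psi$ induces a map
\[
\Syz_t^q\lra\omega_Y(-n),
\]
which is non-zero because $W$ is torsion-free. Lemma \ref{slope} yields
\[
-q\nu\deg(Y)=q\,\mubar(\Syz_t)\leq\deg(\omega_Y)-n\deg(Y).
\]
Hence $m\leq n\leq q\nu+\deg(\omega_Y)/\deg(Y)$.
\end{proof}

The bounds for the closure operations now follow as in
\cite[Theorem 2.4 and Corollary 2.12]{brenner}.

\begin{theorem}
\label{tight}
In Situation \ref{situation} we have $R_{\geq\nu}\subseteq I^*$.
\end{theorem}

\begin{proof}
Fix a form $c\neq0$ of degree $>\deg(\omega_Y)/\deg(Y)$. If $f$ is a form
of degree $\geq\nu$, then Theorem \ref{inclusion} gives
$cf^q\in I^{[q]}$ for all $q$.
\end{proof}

Recall that the Frobenius closure $I^F$ consists of those $f$ with
$f^q\in I^{[q]}$ for some $q$.

\begin{corollary}
In Situation \ref{situation} we have $R_{>\nu}\subseteq I^F$.
\end{corollary}

\begin{proof}
For a form $f$ of degree $>\nu$ and for large $q$, the degree of $f^q$
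exceeds the bound of Theorem \ref{inclusion}.
\end{proof}

We close with an example that shows the map $\Psi$ and the reason for
taking $N$ large.

\begin{example}
Let $R=K[x,y,z]/(x^3+y^3+z^3)$ with $p\neq3$, let $I=(x^2,y^2,z^2)$, and
let $F$ be the Koszul complex. Take $A=K[x,y]$. Here $W\cong R$, and
$\nu=3$ by \cite[Example 3.4]{brenner}. So Theorem \ref{inclusion} reads
$R_{>3q}\subseteq I^{[q]}$.

For $q=1$ this is sharp, as $xyz\notin I$. In suitable bases the last
differential $R(-6)\to R(-4)^3$ is the column $(x^2,y^2,z^2)$. Up to a
scalar, the map $\Psi\colon R(-4)^3\to R(-3)$ is the row $(x,y,z)$, and
the product of the two is the equation of the curve.

Step 1 of Proposition \ref{key} is also valid for $N=1$. Modulo $(x,y)$,
the cokernel of $R(-6q)\to R(-4q)^3$ has top degree $4q+2$. Comparing
top degrees therefore gives only $R_{>4q}\subseteq I^{[q]}$. The slope
comes into play when $N$ is so large that a relation modulo
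$(x^N,y^N)$ is a relation in $A$.
\end{example}

\end{document}
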